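# Necessary and sufficient conditions for Hardy–Schrödinger equations with a gradient source and measure boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u-\mu d_\Sigma^{-2}u=g(u,|\nabla u|)$ in $\Omega\setminus\Sigma$ with a positive measure prescribed on $\partial\Omega\cup\Sigma$. Gkikas and Nguyen gave sufficient conditions for solvability with small data. We give conditions that are necessary and sufficient. For $g=u^p|\nabla u|^q$ we determine all admissible measures, for all $p,q\ge0$ with $p+q>1$. The criterion is capacitary if $q<2$, exponential integrability if $q=2$, and Hölder continuity of a power of the datum if $q>2$.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded $C^2$ domain. Let $\Sigma\subset\Omega$ be a compact $C^2$ submanifold without boundary of dimension $0\le k<N-2$, with $\Sigma=\{0\}$ if $k=0$. Put
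$$D=\Omega\setminus\Sigma,\quad d=\operatorname{dist}(\cdot,\partial\Omega),\quad d_\Sigma=\operatorname{dist}(\cdot,\Sigma),\quad \delta=\min(d,d_\Sigma),\quad L=\Delta+\mu d_\Sigma^{-2}.$$
As in [GN], we assume that $\mu\le H^2$, where $H=(N-k-2)/2$, and that the first eigenvalue of $-L$ is positive. Set
$$\alpha_\pm=H\pm\sqrt{H^2-\mu},\qquad \phi=d\,d_\Sigma^{-\alpha_-}.$$
Let $G$ and $K$ be the Green and Martin kernels of $-L$ in $D$, normalized by $K(x_0,\cdot)=1$.

Throughout, $g:[0,\infty)^2\to[0,\infty)$ is continuous and nondecreasing in each variable, and $\nu\neq0$ is a finite positive measure on $\partial\Omega\cup\Sigma$. A *solution* of
$$-Lu=g(u,|\nabla u|)\ \text{ in }D,\qquad \operatorname{tr}u=\nu \tag{$P_\nu$}$$
is a nonnegative $u\in W^{1,1}_{\rm loc}(D)$ with
$$g(u,|\nabla u|)\in L^1(\phi\,dx),\qquad u=G[g(u,|\nabla u|)]+K[\nu].$$
These are the weak solutions of [GN]. We call $\nu$ *admissible* if $(P_{\varepsilon\nu})$ has a solution for some $\varepsilon>0$.

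For $\Gamma\in\{\partial\Omega,\Sigma\}$, let $\mathrm{Cap}^\Gamma_{\vartheta,m'}$ be the Bessel capacity of $\mathbb R^{\dim\Gamma}$, transferred to $\Gamma$ by finitely many charts. Here $m'=m/(m-1)$. The capacity is taken to be zero if $\vartheta\le0$. If $\Gamma$ is a point and $\vartheta>0$, that point has capacity one. We write $\nu\preceq\mathrm{Cap}^\Gamma_{\vartheta,m'}$ if there is $C$ such that $\nu(E)\le C\,\mathrm{Cap}^\Gamma_{\vartheta,m'}(E)$ for all compact $E\subset\Gamma$.

### Known results

Let $N_*=\max(N+1,N-\alpha_-)$, $p_*=N_*/(N_*-2)$ and $q_*=N_*/(N_*-1)$. Gkikas and Nguyen [GN, Theorem 1.3] solve $(P_\nu)$ for all small $\nu$ when
$$\int_1^\infty g(s,s^{p_*/q_*})\,s^{-1-p_*}\,ds<\infty \tag{1}$$
and, for some $\tilde p,\tilde q>1$,
$$g(\lambda s,\lambda' t)\le C(\lambda^{\tilde p}+\lambda'^{\,\tilde q})\,g(s,t)\quad\text{for all }\lambda,\lambda',s,t\ge0. \tag{2}$$
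For $g=s^pt^q$ they give sufficient capacitary conditions [GN, Theorems 1.4, 1.6–1.8, 1.10]. Analogous sufficient conditions for potentials singular on $\partial\Omega$ are in [GN2, GP].

For the Laplacian, Bidaut-Véron, Hoang, Nguyen and Véron [BHNV] proved that $\nu\preceq\mathrm{Cap}^{\partial\Omega}_{(2-q)/(p+q),(p+q)'}$ is sufficient when $q<2$, and necessary when $q=0$. The case $q=0$ for $L$ is treated in [GN3]. For a point singularity, nonexistence thresholds were found in [BDT] for $q=0$ and in [AP] for $p=0$.

For the source $|\nabla u|^q$ with *interior* measure data, necessary and sufficient conditions go back to [HMV]; see [MW] for a recent extension. I know of no converse to the capacitary theorems for boundary data when $q>0$, even for the Laplacian.

### Results

The first theorem replaces (2) by a weaker condition at the origin and shows that (1) is necessary. Let $\Gamma_*=\partial\Omega$ if $\alpha_-\ge-1$, and $\Gamma_*=\Sigma$ otherwise.

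**Theorem A.** *Suppose $g(t,t)=o(t)$ as $t\to0$. The following are equivalent.*

1. *Condition (1) holds.*
2. *There is $\varepsilon_0>0$ such that $(P_\nu)$ is solvable whenever $\|\nu\|\le\varepsilon_0$.*
3. *$(P_\nu)$ is solvable for some $\nu$ with an atom on $\Gamma_*$.*

The second theorem characterizes individual measures and needs no subcriticality.

**Theorem B.** *Suppose that for some $C_0$, $m>1$, $\ell\ge0$ and $0\le q<2$,*
$$g(\lambda s,\lambda t)\le C_0\lambda^m g(s,t)\qquad(0<\lambda\le1), \tag{3}$$
$$g(\lambda s,\lambda' t)\le C_0\lambda^\ell\lambda'^{\,q} g(s,t)\qquad(\lambda,\lambda'\ge1). \tag{4}$$
*Let $h=K[\nu]$. Then $\nu$ is admissible if and only if, for some $C$,*
$$G[g(h,h/\delta)]\le Ch\quad\text{in }D. \tag{5}$$
*In that case, for all small $\varepsilon>0$, $(P_{\varepsilon\nu})$ has a solution with $u\ge\varepsilon h$ and $u+\delta|\nabla u|\le C'\varepsilon h$.*

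The third theorem settles the power case.

**Theorem C.** *Let $g=s^pt^q$ with $p,q\ge0$ and $m=p+q>1$. Then $\nu$ is admissible if and only if the condition below corresponding to $q$ holds. In that case $(P_{\varepsilon\nu})$ is solvable for all small $\varepsilon>0$.*

**(a)** *If $q<2$:*
$$\alpha_-(m-1)+q<2,\qquad \nu\preceq\mathrm{Cap}^{\partial\Omega}_{\frac{2-q}{m},\,m'},\qquad \nu\preceq\mathrm{Cap}^{\Sigma}_{\frac{2-q-\alpha_+(m-1)}{m},\,m'}.$$

**(b)** *If $q=2$: $\mu\le0$, $\nu(\Sigma)=0$, and $\nu=\psi\,dS$ on $\partial\Omega$ with $\exp(c\psi^{p+1})\in L^1(\partial\Omega)$ for some $c>0$.*

**(c)** *If $q>2$: $\mu\le0$, $\nu(\Sigma)=0$, and $\nu=\psi\,dS$ on $\partial\Omega$ with $\psi^{\frac{m-1}{q-1}}\in C^{0,\frac{q-2}{q-1}}(\partial\Omega)$.*

**Remarks.**

* Sufficiency in (a) largely overlaps with [GN]. The new part of (a) is necessity for $q>0$. The case $k=0$, $\mu=H^2$ is included without the perturbation of the kernel used in [GN, Theorem 1.8].
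* The proofs also apply to $L=\Delta$ with $\Sigma=\emptyset$. They give the converse of [BHNV, Theorem 1.6] for positive measures.
* Condition (5) is additive in $g$. So for a finite sum of monomials as in (a), such as $u^p+|\nabla u|^q$, a measure is admissible exactly when (a) holds for each term.
* By (a), the hypothesis $\alpha_-p+(\alpha_-+1)q<2+\alpha_+$ printed in [GN, Theorem 1.7] must have $2+\alpha_-$ on the right.
* Part (b) uses the classical Hopf–Cole–Kazdan–Kramer substitution, which linearizes the equation when $\mu=0$. For $p=\mu=0$, the Hölder exponent and the type of barrier in (c) come from [CLP].

The obstacle to necessity is that $|\nabla u|$ has no pointwise lower bound. We use a dichotomy at each boundary point and each scale. If the size of $u$ changes by a definite factor, then $|\nabla u|\gtrsim u/\delta$ on a fixed proportion of the corresponding region. If it does not, subquadratic growth makes the contribution of $g(u,u/\delta)$ decay geometrically.

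**Notation.** We write $\langle w\rangle_E$ for the mean of $w$ over $E$, and $B_x=B(x,\delta(x)/2)$. Implicit constants never depend on points, scales or $\varepsilon$. In necessity proofs they may depend on the given solution.

## 2. Preliminaries

### The kernels

We use the following results of [GN1]. The kernel $G$ is the minimal Green function, and $K(x,z)=\lim_{y\to z}G(x,y)/G(x_0,y)$. Every $w\ge0$ with $-Lw\ge0$ in $D$ has a representation
$$w=G[-Lw]+K[\lambda], \tag{6}$$
where $\lambda\ge0$ and $\phi\,(-Lw)$ are finite measures.

With $r=|x-y|$, the two-sided estimates of [GN1] can be written as
$$G(x,y)\asymp\phi(x)\phi(y)\,r^{2-N}(d(x)+r)^{-2}(d_\Sigma(x)+r)^{2\alpha_-},$$
$$K(x,z)\asymp\phi(x)|x-z|^{-N}\ \ (z\in\partial\Omega),\qquad K(x,z)\asymp\phi(x)|x-z|^{2+2\alpha_--N}\ \ (z\in\Sigma).$$
In the exceptional case $k=0$, $\mu=H^2$, one adds $(|x||y|)^{-H}\log^+(d(x)d(y)/r^2)$ to the estimate for $G$, and $K(x,0)\asymp\phi(x)\log(R/|x|)$. Here $R=4\operatorname{diam}\Omega$.

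To treat both parts of the boundary together, attach to $\Gamma$ the parameters
$$(n,a,b)=(N-1,-1,0)\ \text{ if }\Gamma=\partial\Omega,\qquad (n,a,b)=(k,\alpha_-,\alpha_+)\ \text{ if }\Gamma=\Sigma.$$
In both cases $a+b=N-n-2$ and $b\ge0$. Put
$$\kappa=N-2-2a=n+b-a\ge n,\qquad \Psi_\Gamma(r)=\int_r^Rt^{-\kappa-1}dt.$$
For $x\in D$ and $y\in\overline\Omega$, define $P(x,y)=\phi(x)\Psi_\Gamma(\delta(x)+|x-y|)$, where $\Gamma$ is the part of the boundary nearer to $x$.

The estimates above, together with the interior gradient estimate for positive $L$-harmonic functions, give in all cases
$$\begin{gathered}
G(x,y)\gtrsim P(x,y)\phi(y),\qquad K\asymp P,\qquad \delta|\nabla_xK|\lesssim P,\\
G(x,y)+\delta(x)|\nabla_xG(x,y)|\lesssim P(x,y)\phi(y)\Big(1+\frac{\delta(x)}{|x-y|}\Big)^{N-1}.
\end{gathered} \tag{7}$$
In the exceptional case, use $\log(R/r)=\Psi_\Sigma(\delta+r)+\log(1+\delta/r)$.

Fix $r_0<1$ so that the $5r_0$-neighbourhoods of $\partial\Omega$ and $\Sigma$ are disjoint tubular neighbourhoods. Let $\pi$ be the nearest-point projection. For nonnegative functions of $(\xi,t)=(\pi x,\delta(x))$, integration in $dx$ near $\Gamma$ is comparable to integration in $t^{N-n-1}dt\,d\xi$. Here $d\xi$ is $n$-dimensional Hausdorff measure on $\Gamma$.

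For a finite measure $\sigma\geq0$ on $\overline\Omega$ and $\xi\in\Gamma$, set
$$\mathcal U\sigma(x)=\int P(x,y)\,d\sigma(y),\qquad A_\sigma(\xi,r)=\int\Psi_\Gamma(r+|y-\xi|)\,d\sigma(y).$$
Then $\mathcal U\sigma\asymp\|\sigma\|$ on $\{\delta\ge r_0\}$, and
$$\mathcal U\sigma(x)\asymp\delta(x)^{-a}A_\sigma(\pi x,\delta(x))\quad\text{if }\operatorname{dist}(x,\Gamma)\le2r_0. \tag{8}$$
The function $A_\sigma$ is nonincreasing in $r$. Moreover $A_\sigma(\xi,r)\asymp A_\sigma(\eta,t)$ whenever $t\asymp r$ and $|\xi-\eta|\lesssim r$.

By Fubini's theorem, for $r\le r_0$ and any fixed $C\ge1$,
$$A_\sigma(\xi,r)\asymp\|\sigma\|+\int_r^{r_0}\frac{\sigma(B(\xi,Ct))}{t^\kappa}\frac{dt}t\ \gtrsim\ \frac{\sigma(B(\xi,Cr))}{r^\kappa}. \tag{9}$$
The integral may be replaced by the corresponding sum over a geometric sequence of radii. Integrating the last bound over $\Gamma$ gives
$$\int_\Gamma r^{-a}A_\sigma(\xi,r)\,d\xi\gtrsim r^{-b}\sigma(\Gamma). \tag{10}$$

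### Three lemmas

Call $F\ge0$ *regular* if $F(y)\asymp F(x)$ for $y\in B_x$, uniformly in $x$. The functions $\delta$, $\mathcal U\sigma$ and $K[\nu]\asymp\mathcal U\nu$ are regular. Fix $1<s_0<N/(N-1)$.

**Lemma 1.** *Let $0\le f\in L^1(\phi\,dx)$, $u=G[f]+K[\nu]$ and $U=\mathcal U(f\phi\,dx+\nu)$. Here $\nu=0$ is allowed.*

*(i) With constants depending only on $\Omega,\Sigma,\mu$,*
$$u\gtrsim U,\qquad \big\langle(u+\delta|\nabla u|)^{s_0}\big\rangle_{B_x}^{1/s_0}\lesssim U(x).$$

*(ii) If $f\le F$ with $F$ regular, then $G[f]+\delta|\nabla G[f]|\lesssim\mathcal U(F\phi\,dx)\asymp G[F]$.*

*Proof.* The function $(1+\delta(x)/|\cdot-y|)^{N-1}$ has bounded $L^{s_0}$ mean over $B_x$, uniformly in $x$ and $y$. So (i) follows from (7) and Minkowski's inequality.

For (ii), the last factor in (7) is bounded for $y\notin B_x$. It has bounded mean on $B_x$, where $P(x,\cdot)\phi F$ is comparable to a constant. ∎

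**Lemma 2.** *Put $u_f=G[f]+K[\nu]$ and $Tf=g(u_f,|\nabla u_f|)$. Let $\mathcal C$ be a nonempty bounded closed convex set of nonnegative functions in $L^1(\phi\,dx)$. If $T\mathcal C\subset\mathcal C$ and $T\mathcal C$ is uniformly integrable, then $u_f$ solves $(P_\nu)$ for some $f\in\mathcal C$.*

*Proof.* By Lemma 1(i), $f\mapsto u_f$ is continuous into $W^{1,1}_{\rm loc}(D)$. For $f\in\mathcal C$, both $u_f$ and $\Delta u_f$ are bounded in $L^1_{\rm loc}$, so $\{u_f\}$ is precompact in $W^{1,1}_{\rm loc}$. The measure $\phi\,dx$ is finite. Hence Vitali's theorem shows that $T$ is continuous on $\mathcal C$ and has precompact range. Schauder's theorem gives a fixed point. ∎

The next lemma is the device of Brezis and Cabré [BC]; see also [KV].

**Lemma 3.** *Let $h>0$ be $L$-harmonic and $m>1$. Let $F,F_1\ge0$ be locally bounded with $F\in L^1(\phi\,dx)$, and put $v=h+G[F]$. If $F\ge c(v/h)^mF_1$, then $G[F_1]\le h/(c(m-1))$.*

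*Proof.* Let $\chi(t)=(1-t^{1-m})/(m-1)$ and $w=h\chi(v/h)$. Then $0\le w\le h/(m-1)$. Also $w\in W^{2,s}_{\rm loc}$ for all $s<\infty$, and
$$-Lw=\chi'(v/h)F-h\chi''(v/h)|\nabla(v/h)|^2\ge cF_1.$$
By (6), $w\ge cG[F_1]$. ∎

## 3. Steep scales and the proof of Theorem A

Let $u$ solve $(P_\nu)$, and put
$$\sigma=g(u,|\nabla u|)\phi\,dx+\nu,\qquad U=\mathcal U\sigma.$$
Fix $\Gamma$ and $\Lambda\ge2$. For $\xi\in\Gamma$ and $j\ge0$, define
$$r_j=r_0\Lambda^{-j},\qquad A_j=A_\sigma(\xi,r_j),\qquad U_j=r_j^{-a}A_j,$$
$$W_j=W_j(\xi)=\{x\in D:\ |x-\xi|<2r_j,\ \delta(x)>r_{j+1}/2\}.$$
With constants depending on $\Lambda$, we have $U_{j+1}\asymp U_j$ and $|W_j|\asymp r_j^N$. On $W_j$ we have $U\asymp U_j$ and $\phi\asymp r_j^{-a}$.

Given $Q>1$, call $j$ *flat* at $\xi$ if $Q^{-1}<U_{j+1}/U_j<Q$, and *steep* otherwise.

**Lemma 4.** *There is $Q$, depending only on $\Omega,\Sigma,\mu$, with the following property. For every $\Lambda\ge2$ there are $c,C>0$ such that, whenever $j$ is steep at $\xi$,*
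$$r_j^{N-a}\,g(cU_j,cU_j/r_j)\le C\sigma(W_j). \tag{11}$$

*Proof.* Let $e$ be a unit normal to $\Gamma$ at $\xi$ pointing into $D$, and put $M(t)=\langle u\rangle_{B(\xi+te,t/2)}$. By Lemma 1(i) and (8),
$$M(t)\asymp t^{-a}A_\sigma(\xi,t),$$
with constants depending only on $\Omega,\Sigma,\mu$. So we can choose $Q$, independently of $\Lambda$, such that steepness implies $|M(r_{j+1})-M(r_j)|\ge M(r_j)/2$.

Since $M(t)$ is the mean of $u(\xi+t(e+z))$ over $|z|<1/2$, we have
$$|M'(t)|\le\tfrac32\langle|\nabla u|\rangle_{B(\xi+te,t/2)}.$$
These balls lie in $W_j$ for $r_{j+1}\le t\le r_j$. Hence $X=r_j|\nabla u|/U_j$ satisfies $\langle X\rangle_{W_j}\ge2c$ for some $c>0$.

Covering $W_j$ by boundedly many balls $B_x$ and using Lemma 1(i), we also get $\langle X^{s_0}\rangle_{W_j}\le C$. By Hölder's inequality,
$$c\le\langle X\mathbf 1_{\{X\ge c\}}\rangle_{W_j}\le C^{1/s_0}\Big(\frac{|W_j\cap\{X\ge c\}|}{|W_j|}\Big)^{1-1/s_0}.$$
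Thus $|\nabla u|\ge cU_j/r_j$ on a subset of $W_j$ of measure $\gtrsim r_j^N$. After decreasing $c$, we also have $u\ge cU_j$ on $W_j$. Integrating $g(u,|\nabla u|)\phi$ over that subset gives (11). ∎

This $Q$ is fixed from now on. It is essential that it does not depend on $\Lambda$.

**Proof of Theorem A.** The implication 2 ⇒ 3 is trivial.

*3 ⇒ 1.* Let $\xi\in\Gamma_*$ be an atom of $\nu$. On $\Gamma_*$ we have $N-a=N_*$ and $\kappa>0$. Therefore $A_\sigma(\xi,r)\asymp r^{-\kappa}$, and $U_j\asymp r_j^{2-N_*}$ with constants independent of $\Lambda$. For large $\Lambda$, every $j$ is steep at $\xi$.

The sets $W_j$ have bounded overlap, so (11) yields
$$\sum_jr_j^{N_*}\,g(cr_j^{2-N_*},cr_j^{1-N_*})<\infty.$$
By monotonicity of $g$, and a dilation of $r$ to absorb $c$,
$$\int_0^1g(r^{2-N_*},r^{1-N_*})\,r^{N_*-1}dr<\infty.$$
The substitution $s=r^{2-N_*}$ gives (1).

*1 ⇒ 2.* We use the weak-type estimates of [GN, Theorems 3.1, 3.2, 3.8, 3.9, 3.11], which give
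$$\|u_f\|_{L^{p_*,\infty}(\phi\,dx)}+\|\nabla u_f\|_{L^{q_*,\infty}(\phi\,dx)}\lesssim\|f\|_{L^1(\phi\,dx)}+\|\nu\|.$$
Let $\|\nu\|\le\varepsilon\le1$ and $\mathcal C=\{f\ge0:\|f\|_{L^1(\phi\,dx)}\le\varepsilon\}$. For $f\in\mathcal C$ put
$$w=\max(u_f^{p_*},|\nabla u_f|^{q_*}),\qquad \hat g(t)=g(t^{1/p_*},t^{1/q_*}).$$
Then $Tf\le\hat g(w)$ and $\int_{\{w>t\}}\phi\,dx\le C\varepsilon^{q_*}/t$. Summing over dyadic level sets of $w$ gives, for every $\lambda>0$,
$$\int_{\{w>\lambda\}}Tf\,\phi\,dx\le C\varepsilon^{q_*}\int_\lambda^\infty\hat g(t)\,t^{-2}dt.$$
The last integral is finite by (1). Since $Tf\le\hat g(\lambda)$ on $\{w\le\lambda\}$, the set $T\mathcal C$ is uniformly integrable.

Given $\eta>0$, the hypothesis $g(t,t)=o(t)$ lets us choose $\lambda$ so small that $Tf\le\eta(u_f+|\nabla u_f|)$ on $\{w\le\lambda\}$. Then
$$\|Tf\|_{L^1(\phi\,dx)}\le C\eta\varepsilon+C_\eta\varepsilon^{q_*}.$$
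This is at most $\varepsilon$ if first $\eta$ and then $\varepsilon$ are chosen small. Lemma 2 applies. ∎

## 4. Proof of Theorem B

The main step replaces $|\nabla u|$ by $U/\delta$.

**Proposition 5.** *Assume (4) with $q<2$, and let $u$ be a solution. Then $F=g(U,U/\delta)$ belongs to $L^1(\phi\,dx)$, and $G[F]\lesssim U$.*

*Proof.* By (4), $F$ is regular. Let $\omega=F\phi\,dx$. By Lemma 1(ii) and (8), it suffices to show that $\omega$ is finite and that $A_\omega(\xi,r_J)\lesssim A_J$ for each $\Gamma$, each $\xi\in\Gamma$ and each $J$.

Choose $\Lambda$ so large that $C_0Q^{\ell+q}\Lambda^{q-2}\le1/(2Q)$. If $a<0$, require also $\Lambda^{-a}\ge2Q$. Put $g_j=g_j(\xi)=g(U_j,U_j/r_j)$. By (4), $g_{j+1}\lesssim g_j$ for all $j$. By (4) and Lemma 4,
$$r_{j+1}^2g_{j+1}\le\frac{r_j^2g_j}{2Q}\quad(j\text{ flat}),\qquad r_j^{N-a}g_j\lesssim\sigma(W_j)\quad(j\text{ steep}). \tag{12}$$
Hence, for any fixed $\theta\ge2$ and every $j$,
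$$r_{j+1}^\theta g_{j+1}\le\tfrac12r_j^\theta g_j+Cr_j^{\theta+a-N}\sigma(W_j).$$
Summing and absorbing gives
$$\sum_{j=I}^Jr_j^\theta g_j\lesssim r_I^\theta g_I+\sum_{j=I}^Jr_j^{\theta+a-N}\sigma(W_j). \tag{13}$$

*Step 1. We show that*
$$\sum_{j\le J}r_j^{2+a}g_j\lesssim A_J. \tag{14}$$
If $a\ge0$, take $\theta=2+a$ and $I=0$ in (13). Then $\theta+a-N=-\kappa$, and (14) follows from (9) and $g_0\lesssim1\lesssim A_J$.

Now let $a<0$, and put
$$Y_j=r_j^2g_j/U_j=r_j^{2+a}g_j/A_j.$$
If $j$ is flat, (12) gives $Y_{j+1}\le Y_j/2$. If $j$ is steep, (12) and (9) give
$$Y_{j+1}\lesssim Y_j\lesssim r_j^{-\kappa}\sigma(W_j)/A_j\lesssim1.$$
By induction the $Y_j$ are uniformly bounded.

For flat $j$ we have $A_{j+1}\ge\Lambda^{-a}Q^{-1}A_j\ge2A_j$, and $(A_j)$ is nondecreasing. Therefore
$$\sum_{j\le J,\ j\text{ flat}}r_j^{2+a}g_j\lesssim\sum_{j\le J,\ j\text{ flat}}A_j\le2A_J.$$
The steep indices contribute at most $C\sum_{j\le J}r_j^{-\kappa}\sigma(W_j)\lesssim A_J$. This proves (14).

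*Step 2. We estimate $\omega$ on balls.* Use tubular coordinates, and then (13) at the point $\eta$ with $\theta=N-n-a=2+b\ge2$:
$$\begin{aligned}
\omega(B(\xi,r_j))&\lesssim\int_{\Gamma\cap B(\xi,2r_j)}\sum_{i\ge j}r_i^{N-n-a}g_i(\eta)\,d\eta\\
&\lesssim r_j^{N-a}g_j(\xi)+\int_{\Gamma\cap B(\xi,2r_j)}\sum_{i\ge j}r_i^{-n}\sigma(W_i(\eta))\,d\eta .
\end{aligned}$$
All these sets $W_i(\eta)$ lie in $B(\xi,4r_j)$. A given $y$ belongs to $W_i(\eta)$ only if $r_i\asymp\delta(y)$ and $|\eta-y|<2r_i$. So Fubini's theorem gives
$$\omega(B(\xi,r_j))\lesssim r_j^{N-a}g_j(\xi)+\sigma(B(\xi,4r_j)).$$
In particular $\omega$ is finite. Since $N-a-\kappa=2+a$, (9) and (14) now yield
$$A_\omega(\xi,r_J)\lesssim1+\sum_{j\le J}r_j^{2+a}g_j+\sum_{j\le J}r_j^{-\kappa}\sigma(B(\xi,4r_j))\lesssim A_J.\qquad∎$$

**Proof of Theorem B.** Suppose $u$ solves $(P_{\varepsilon_1\nu})$ for some $\varepsilon_1>0$, and let $U$ and $F$ be as in Proposition 5. Then $v=h+G[F]\lesssim U$. By (4), and then (3) with $\lambda=h/v$,
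$$F\gtrsim g(v,v/\delta)\gtrsim(v/h)^mg(h,h/\delta).$$
Lemma 3 gives (5).

Conversely, assume (5) and put $F=g(h,h/\delta)$. This function is regular, and it lies in $L^1(\phi\,dx)$ because $G(x_0,\cdot)\gtrsim\phi$. Take the datum $\varepsilon\nu$ and $\mathcal C=\{0\le f\le\varepsilon F\}$. For $f\in\mathcal C$, Lemma 1(ii), (5) and (7) give $u_f+\delta|\nabla u_f|\le C\varepsilon h$. By (3), for small $\varepsilon$,
$$Tf\le C_0(C\varepsilon)^mF\le\varepsilon F.$$
Lemma 2 applies. ∎

## 5. Proof of Theorem C for $q<2$

Put $h=K[\nu]$, $F=h^m\delta^{-q}$, $\omega=F\phi\,dx$ and $A=A_\nu$. By Theorem B, we must show that the conditions in (a) are equivalent to $G[F]\lesssim h$. By Lemma 1(ii) and (8), this inequality is equivalent to
$$\omega\text{ is finite, and } A_\omega(\xi,r)\lesssim A(\xi,r)\ \text{ for each }\Gamma,\ \xi\in\Gamma,\ r\le r_0. \tag{15}$$

For each $\Gamma$, set
$$\tau=2-q-a(m-1),\qquad \vartheta=\frac{2-q-b(m-1)}m.$$
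On $\partial\Omega$ we have $\tau=p+1>0$. So (a) says exactly that $\tau>0$ and $\nu\preceq\mathrm{Cap}^\Gamma_{\vartheta,m'}$ for both choices of $\Gamma$.

In tubular coordinates $(\eta,t)$, the measure $\omega$ is comparable to $t^{\tau+\kappa-n}A(\eta,t)^m\frac{dt}t\,d\eta$. For a measure $\lambda$ on $\Gamma$, define
$$\mathcal E(\lambda)=\int_\Gamma\int_0^{r_0}\Big(\frac{\lambda(B(\eta,t))}{t^{n-\vartheta}}\Big)^m\frac{dt}t\,d\eta=\int_\Gamma\int_0^{r_0}t^{\tau+\kappa-n}\Big(\frac{\lambda(B(\eta,t))}{t^\kappa}\Big)^m\frac{dt}t\,d\eta.$$
The condition $\nu\preceq\mathrm{Cap}^\Gamma_{\vartheta,m'}$ is equivalent to
$$\mathcal E(\nu|_E)\lesssim\nu(E)\quad\text{for all compact }E\subset\Gamma. \tag{16}$$
The following three cases cover all possibilities.

* If $0<\vartheta<n$, apply two classical facts in charts. With $\mathcal B_\vartheta$ the Bessel kernel, $\mathcal E(\lambda)\asymp\|\mathcal B_\vartheta*\lambda\|_m^m$ by [AH, §3.6]. The capacitary condition is equivalent to $\|\mathcal B_\vartheta*\nu|_E\|_m^m\lesssim\nu(E)$ for all compact $E$, by [AH, Theorem 7.2.1].
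* If $\vartheta m'>n$, points have capacity bounded below, and $\mathcal E(\lambda)\lesssim\|\lambda\|^m$. Both conditions always hold.
* If $\vartheta\le0$, Jensen's inequality gives $\mathcal E(\lambda)=\infty$ for $\lambda\ne0$. Both conditions say $\nu(\Gamma)=0$.

**Necessity.** Assume (15), and fix $\xi\in\Gamma$. Since $\omega(B(\xi,2t))\gtrsim t^{\kappa+\tau}A(\xi,t)^m$, (9) gives
$$A(\xi,r)\gtrsim y(r):=1+\int_r^{r_0}t^{\tau-1}A(\xi,t)^m\,dt.$$
Thus $r^{\tau-1}\lesssim-y'(r)y(r)^{-m}$. The right side is integrable on $(0,r_0)$, so $\tau>0$.

Next let $E\subset\Gamma$ be compact with $\nu(E)>0$, and put $h_E=K[\nu|_E]$. Then $h_E+G[F]\le Ch$, with $C$ independent of $E$. Lemma 3, with $h_E$ in place of $h$ and $F_1=h_E^m\delta^{-q}$, gives $G[h_E^m\delta^{-q}]\lesssim h_E$ uniformly in $E$. Evaluating at $x_0$ and using (8) and (9),
$$\mathcal E(\nu|_E)\lesssim\int_Dh_E^m\delta^{-q}\phi\,dx\lesssim h_E(x_0)=\nu(E).$$

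**Sufficiency.** Assume $\tau>0$ and (16) for both choices of $\Gamma$. Write $\nu_t(\eta)=t^{-\kappa}\nu(B(\eta,t))$. Taking $E=\Gamma\cap\overline B(\xi,3r)$ in (16) gives
$$\int_{\Gamma\cap B(\xi,2r)}\int_0^rt^{\tau+\kappa-n}\nu_t(\eta)^m\frac{dt}t\,d\eta\lesssim\nu(B(\xi,4r)). \tag{17}$$
Taking $E=\Gamma\cap\overline B(\xi,r)$, and integrating only over $|\eta-\xi|<r$ and $2r<t<3r$, gives
$$r^\tau\nu_r(\xi)^{m-1}\lesssim1 \tag{18}$$
for $r\le r_0/3$. This bound is trivial for $r_0/3<r\le r_0$.

We use Hardy's inequality: for $\theta>0$ and $w\ge0$,
$$\int_0^rt^\theta\Big(\int_t^rw(s)\frac{ds}s\Big)^m\frac{dt}t\le\Big(\frac m\theta\Big)^m\int_0^rt^\theta w(t)^m\frac{dt}t.$$
For $t\le r$ and $|\eta-\xi|<2r$, (9) gives
$$A(\eta,t)\lesssim A(\xi,r)+\int_t^r\nu_s(\eta)\frac{ds}s.$$
Hardy's inequality with $\theta=\tau+\kappa-n>0$, together with (17), yields
$$r^{-\kappa}\omega(B(\xi,r))\lesssim r^\tau A(\xi,r)^m+r^{-\kappa}\nu(B(\xi,4r)).$$
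So $\omega$ is finite, and by (9),
$$A_\omega(\xi,r)\lesssim A(\xi,r)+\int_r^{r_0}t^\tau A(\xi,t)^m\frac{dt}t.$$
Apply Hardy's inequality on $(0,r_0)$ with $\theta=\tau$ and $w(t)=\nu_t(\xi)\mathbf 1_{\{t>r\}}$, and then (18):
$$\int_r^{r_0}t^\tau A(\xi,t)^m\frac{dt}t\lesssim1+\int_r^{r_0}t^\tau\nu_t(\xi)^m\frac{dt}t\lesssim1+\int_r^{r_0}\nu_t(\xi)\frac{dt}t\lesssim A(\xi,r).$$
This proves (15). ∎

## 6. Proof of Theorem C for $q\ge2$

The conditions in (b) and (c) are invariant under multiplying $\nu$ by a positive constant. So for necessity we may assume that $u$ solves $(P_\nu)$.

### 6.1. Necessity of $\mu\le0$ and $\nu(\Sigma)=0$

Take $\Gamma=\Sigma$ in Section 3. If $j$ is steep, (11) and (9) give
$$r_j^{N-a-q}U_j^m\lesssim\sigma(W_j)\lesssim r_j^{N-2-a}U_j.$$
Hence $U_j^{m-1}\lesssim r_j^{q-2}\le1$. So $U_{j+1}\le\max(QU_j,C)$ for every $j$, and therefore $\sup_\xi U_j\lesssim Q^j$.

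On the other hand, (9) and (10) give
$$\sup_\xi U_j\gtrsim\Lambda^{j\alpha_-}+\nu(\Sigma)\Lambda^{j\alpha_+}.$$
Now $\Lambda$ is arbitrary, $Q$ is independent of $\Lambda$, and $\alpha_+>0$. It follows that $\nu(\Sigma)=0$ and $\alpha_-\le0$, that is, $\mu\le0$.

From now on $L=\Delta-V$ with $V=-\mu d_\Sigma^{-2}\ge0$, and $\nu$ is carried by $\partial\Omega$.

### 6.2. Boundary values

Put $[w]_t=t^{-1}\int_{\{t<d<2t\}}|w|\,dx$. Say that $w$ has *boundary value* $\psi\in L^1(\partial\Omega)$ if $[w-\psi\circ\pi]_t\to0$ as $t\to0$.

For small $t$ we have $[P(\cdot,y)]_t\asymp t/(t+d(y))$. Hence $[K[\lambda]]_t\asymp\|\lambda\|$ for $\lambda\ge0$ on $\partial\Omega$. By Lemma 1(i) and dominated convergence, $G[f]$ has boundary value $0$ for every $f\in L^1(\phi\,dx)$.

Let $\rho(z)$ be the inner normal derivative of $G(x_0,\cdot)$ at $z\in\partial\Omega$. By Hopf's lemma and boundary $W^{2,s}$ estimates, $\rho$ is positive and Hölder continuous of every order less than one. Moreover $\rho(z)K(x,z)$ is the inner normal derivative of $G(x,\cdot)$ at $z$.

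Green's formula gives $w=G[-Lw]+K[\rho w\,dS]$ for $w\in C^2(\overline\Omega)$ vanishing near $\Sigma$. By density,
$$K[\rho\psi\,dS]\ \text{ has boundary value }\psi\quad\text{for every }\psi\in L^1(\partial\Omega). \tag{19}$$
Since $V\ge0$, (6) shows that $G$ is at most the Green function of $-\Delta$ in $\Omega$. Writing $\mathcal P$ for the classical Poisson integral in $\Omega$, we get
$$K[\rho\psi\,dS]\le\mathcal P\psi\quad\text{for }\psi\ge0. \tag{20}$$

The conditions on the density in (b) and (c) are unchanged by multiplication by $\rho^{\pm1}$. We may therefore write densities in the form $\nu=\rho\psi\,dS$.

Finally, put $\psi_t(\xi)=t^{1-N}\nu(B(\xi,t))$. As $t\to0$, $\psi_t\,dS$ converges weakly to a positive constant multiple of $\nu$. By (8) and (9), every solution satisfies
$$u(x)\ge c\,\psi_t(\pi x)\quad\text{for }t<d(x)<2t. \tag{21}$$

### 6.3. Necessity for $q=2$

Let $\Phi(t)=\int_0^t\exp\big(s^{p+1}/(p+1)\big)ds$. Then
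$$\Phi''=t^p\Phi',\qquad t\Phi'\le(1+t^{p+1})\Phi.$$
Since $u$ is locally bounded below by positive constants and $u^p|\nabla u|^2\in L^1_{\rm loc}$, we have $u\in H^1_{\rm loc}(D)$.

For an integer $l\ge1$ put $v=\Phi(\min(u,l))$. Test the equation with $\varphi\,\Phi'(u)\chi(u)$, where $0\le\varphi\in C_c^\infty(D)$ and $\chi$ is a nonincreasing Lipschitz cutoff. The terms containing $u^p|\nabla u|^2$ cancel, and the term containing $\chi'$ has a sign. Letting $\chi\to\mathbf 1_{[0,l)}$ gives
$$\Delta v\le\lambda^2v\ \text{ in }\{0<d<5r_0\},\qquad\text{where }\lambda=Cl^{(p+1)/2}\ge1.$$

The mean value inequality for $\Delta-\lambda^2$ gives $\langle v\rangle_{B(x,r)}\le e^{\lambda r}v(x)$ for balls in this region centred at Lebesgue points of $u$. Cover $\{r_0\le d\le2r_0\}$ by finitely many such balls, chosen independently of $l$. This gives
$$\int_{\{r_0\le d\le2r_0\}}v\,dx\lesssim e^{C\lambda}.$$

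Let $t<r_0$ and $\lambda_1=\lambda+\sup_{\{d<2r_0\}}|\Delta d|$. Let $\varphi$ be $(e^{\lambda_1(d-t)}-1)_+$ multiplied by a fixed cutoff that equals $1$ for $d\le r_0$ and $0$ for $d\ge2r_0$. In $\{d<r_0\}$, the distribution $\Delta\varphi-\lambda^2\varphi$ is at least $\lambda_1$ times surface measure on $\{d=t\}$. Elsewhere it is $O(e^{C\lambda})$ and supported in $\{r_0\le d\le2r_0\}$. Testing the inequality for $v$ with $\varphi$ gives
$$\int_{\{d=t\}}v\,dS\lesssim e^{C\lambda}\qquad(0<t<r_0).$$

By (21), uniformly in $l$ and in small $t$,
$$\big|\{\xi\in\partial\Omega:\ c\psi_t(\xi)>l\}\big|\lesssim\frac{\exp(Cl^{(p+1)/2})}{\Phi(l)}\lesssim\exp(-c_1l^{p+1}).$$
Thus $\exp(c_2\psi_t^{p+1})$ is bounded in $L^1(\partial\Omega)$ for some $c_2>0$. By weak compactness in $L^1$ and convexity, $\nu$ has a density satisfying (b).

### 6.4. Necessity for $q>2$

Put
$$\beta=\frac{q-2}{q-1},\qquad \gamma=\frac{m-1}{q-1}=1+\frac p{q-1}.$$
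For $d(x)\le r_0$, let $M(x)=\langle u\rangle_{B(x,d(x)/4)}$. By Lemma 1(i), $M\asymp U$ and $u\gtrsim M(x)$ on $B_x$.

Let $\chi\in C_c^\infty(B_x)$ be a cutoff equal to $1$ on $B(x,d(x)/4)$, with $|\nabla\chi|\lesssim1/d(x)$. Put $X=\langle|\nabla u|^q\chi^{q'}\rangle_{B_x}^{1/q}$, which is finite. Testing the equation with $\chi^{q'}$ and using Hölder's inequality gives
$$M^pX^q\lesssim X/d+M.$$
Hence $X\lesssim(M^pd)^{-1/(q-1)}+M^{(1-p)/q}$.

Differentiating the mean, as in Lemma 4, gives $|\nabla M|\lesssim X$. So $Z=M^\gamma$ satisfies
$$|\nabla Z|\lesssim d^{\beta-1}+Z^{1/q}.$$
Gronwall's inequality along normals shows that $Z$ is bounded. Therefore $|\nabla Z|\lesssim d^{\beta-1}$, and $Z$ is $C^{0,\beta}$ up to $\partial\Omega$.

Since $U\asymp M$ is bounded near $\partial\Omega$, the functions $\psi_t$ are uniformly bounded. Thus $\nu=\rho\psi\,dS$ with $\psi\in L^\infty$. By §6.2, $u$ has boundary value $\psi$. So does its local average $M$, as one sees by approximating $\psi$ in $L^1$ by continuous functions. Hence $\psi^\gamma=Z|_{\partial\Omega}$ a.e., which is (c).

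### 6.5. Sufficiency

Let $\nu=\rho\psi\,dS$ with $\psi$ as in (b) or (c), and let $h=K[\nu]$. For small $\varepsilon$ we construct a function $\bar u\in C(\Omega)$ with boundary value $\varepsilon\psi$, and a function $u\in C^1(D)$ with
$$-Lu=u^p|\nabla u|^q,\qquad \varepsilon h\le u\le\bar u\quad\text{in }D. \tag{22}$$

This suffices. By (6), $u^p|\nabla u|^q\in L^1(\phi\,dx)$ and
$$u-\varepsilon h=G[u^p|\nabla u|^q]+K[\lambda]\quad\text{for some }\lambda\ge0.$$
So $K[\lambda]\le\bar u-\varepsilon h$. The right side is bounded near $\Sigma$, so $\lambda(\Sigma)=0$ by (10). It has boundary value $0$ by (19), so $\lambda(\partial\Omega)=0$. Thus $u$ solves $(P_{\varepsilon\nu})$.

Let $D_i\Subset D$ be a smooth exhaustion of $D$. We use two classical facts about equations $-\Delta u=f(x,u,\nabla u)$, where $f$ is continuous and $|f|\le C(|u|)(1+|\nabla u|^2)$.

* Between an ordered pair of Lipschitz sub- and supersolutions in $D_i$, there is a weak solution with the boundary values of the subsolution [BMP].
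* This solution is continuous on $\overline{D_i}$, and it satisfies interior $C^{1,\alpha}$ estimates in terms of local bounds for $|u|$ [LU].

**The case $q=2$.** For small $\varepsilon$ we have $\Phi(\varepsilon\psi)\in L^1(\partial\Omega)$. Put
$$\bar u=\Phi^{-1}\big(\mathcal P[\Phi(\varepsilon\psi)]\big).$$
Then $-\Delta\bar u=\bar u^p|\nabla\bar u|^2$, so $\bar u$ is a supersolution because $V\ge0$. It has boundary value $\varepsilon\psi$ because $\Phi^{-1}$ is Lipschitz. By Jensen's inequality and (20), $\bar u\ge\varepsilon h$, and $\varepsilon h$ is a subsolution. Solving in $D_i$ and passing to a subsequence in $C^1_{\rm loc}$ gives (22).

**The case $q>2$: barriers.** Let $-\Delta\zeta=1$ in $\Omega$ with $\zeta=0$ on $\partial\Omega$. Then $\zeta\asymp d$ and $\zeta+|\nabla\zeta|^2\asymp1$, so $-\Delta\zeta^\beta\asymp d^{\beta-2}$. For $\xi\in\partial\Omega$, set
$$z_\xi=\psi(\xi)^\gamma+C_1|x-\xi|^\beta+C_2\zeta^\beta,\qquad w_\xi=\varepsilon z_\xi^{1/\gamma}.$$
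Here $C_1$ is the Hölder constant of $\psi^\gamma$, and $C_2$ is so large that $-\Delta z_\xi\ge d^{\beta-2}$ for all $\xi$. Note that
$$|\nabla z_\xi|^q\lesssim d^{q(\beta-1)}=d^{\beta-2}.$$
Since $\gamma\ge1$ and $m/\gamma-q=1/\gamma-1$, for small $\varepsilon$ and all $\xi$ we have
$$-\Delta w_\xi\ge\frac\varepsilon\gamma\,z_\xi^{1/\gamma-1}d^{\beta-2}>\frac{\varepsilon^m}{\gamma^q}\,z_\xi^{1/\gamma-1}|\nabla z_\xi|^q=w_\xi^p|\nabla w_\xi|^q. \tag{23}$$

Each $w_\xi$ is superharmonic and is at least $\varepsilon\psi$ on $\partial\Omega$. So $w_\xi\ge\varepsilon h$ by (20). The function $\bar u=\inf_\xi w_\xi$ is continuous on $\overline\Omega$, locally Lipschitz in $\Omega$, and equal to $\varepsilon\psi$ on $\partial\Omega$.

**Approximation.** Let $\Theta_i(t)=t^q/(1+t^{q-2}/i)$, which has quadratic growth. Solve
$$-Lu_i=\min(u_i,\bar u)^p\,\Theta_i(|\nabla u_i|)\ \text{ in }D_i,\qquad u_i=\varepsilon h\ \text{ on }\partial D_i,$$
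between the subsolution $\varepsilon h$ and the constant supersolution $\max\bar u$. By Schauder estimates, $u_i\in C^2(D_i)$.

A positive maximum of $u_i-w_\xi$ would be interior. At such a point,
$$-\Delta w_\xi\le-\Delta u_i\le w_\xi^p|\nabla w_\xi|^q,$$
contradicting (23). Hence $\varepsilon h\le u_i\le\bar u$, and
$$\Delta u_i=Vu_i-u_i^p\,\Theta_i(|\nabla u_i|).$$

**Gradient bound.** We use Bernstein's method, as in [Li]. Fix a ball $B\Subset D$. On $B$, for large $i$, the $u_i$ lie between two positive constants, $V$ is Lipschitz, and $u_i\in W^{3,s}_{\rm loc}$ for all $s<\infty$.

Put $t=|\nabla u_i|$, $z=t^2$ and $\Theta=\Theta_i(t)$. Since $0\le t\Theta_i'\le q\Theta_i$, a.e. on $\{t>0\}$ we have
$$\tfrac12\Delta z\ge\tfrac1N(\Delta u_i)^2+\nabla u_i\cdot\nabla\Delta u_i\ge c\,\Theta^2-C(1+t^2+\Theta t^2)-C\,\Theta\frac{|\nabla z|}t.$$
Moreover $\Theta/t^2\ge\frac12\min(t^{q-2},i)$. By Young's inequality there are $t_0$, $i_0$ and $l>1$ such that, for $i\ge i_0$,
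$$\Delta z\ge z^2-(l-1)\frac{|\nabla z|^2}z\quad\text{a.e. on }\{t>t_0\}.$$
By Kato's inequality, $y=(z^l-t_0^{2l})_+$ satisfies $\Delta y\ge y^{1+1/l}$ in $B$. The Keller–Osserman estimate bounds $y$ on compact subsets of $B$, uniformly in $i$.

Thus $(u_i)$ is bounded in $W^{2,s}_{\rm loc}(D)$ for all $s<\infty$. A subsequence converges in $C^1_{\rm loc}(D)$ to a function satisfying (22). This completes the proof of Theorem C. ∎
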